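\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{enonce}{\medskipamount}{\medskipamount}{\itshape}{}{\bfseries}{~:}{.5em}{\thmnumber{#2.\ }\thmname{#1}\thmnote{ \textnormal{(#3)}}}
\newtheoremstyle{rem}{\medskipamount}{\medskipamount}{}{}{\bfseries}{~:}{.5em}{\thmnumber{#2.\ }\thmname{#1}}
\theoremstyle{enonce}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{nota}[thm]{Notation}
\newtheorem{notadef}[thm]{Notation and Definition}
\theoremstyle{rem}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}
\newenvironment{pf}{\noindent{\bf Proof: }}{\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\un}{\mathbf{1}}
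\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Indinf}{Indinf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}

\begin{document}
\centerline{\Large\bf The $KU_G$-local sphere for arbitrary finite groups}
\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} We compute the integer graded homotopy groups of the $KU_G$-local sphere spectrum, for every finite group $G$. They were known for $p$-groups of odd order and for abelian groups. The $K(1)$-local cohomotopy of a $p$-group splits along a genetic basis, and for $p=2$ its torsion in degree zero is the group of units of the Burnside ring. This leads to a presentation of the Green functor $\pi_0$ for all $G$. It also shows that $KU_G$-localization is smashing if and only if $G$ has no non-abelian subgroup $C_q\rtimes C_{p^a}$, where $p$ and $q$ are distinct primes.}

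\section{Introduction}
Let $G$ be a finite group, and let $L_G$ be the Bousfield localization of the $G$-equivariant sphere spectrum with respect to equivariant complex $K$-theory $KU_G$. When $G$ is trivial, the homotopy groups of $L_G$ are a periodic form of the image of $J$, by work of Adams, Baird and Ravenel (see \cite{bousfield}). The problem of computing them for other groups has been taken up by W.~Balderrama for the group of order~2 (\cite{balderrama}), and for $p$-groups of odd order by P.~Bonventre, B.~Guillou and N.~Stapleton in degree zero (\cite{bgs}), and by T.~Carawan, R.~Field, B.~Guillou, D.~Mehrle and N.~Stapleton in all degrees (\cite{cfgms}). Related computations, including one for the Klein four group, are due to M.~Szymik (\cite{szymik}).

Recently Y.~Li (\cite{li}) settled the case of abelian groups. To our knowledge, the problem has remained open for non-abelian 2-groups, and for groups which are not nilpotent.

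The main result of this paper (Theorem~\ref{main}) gives $\pi_n^GL_G$ for every finite group $G$ and every integer $n$, together with the Green functor structure in degree zero. Several features of the answer are invisible in the known cases. Quaternionic representations contribute 2-torsion in degrees 4 and 6 modulo~8. Subgroups such as the symmetric group $S_3$ contribute copies of the $p$-adic integers in degrees $0$ and $-1$, and they prevent the localization from being smashing.

The method is taken from S.~Bouc's work \cite{units} on the group of units $B^\times(P)$ of the Burnside ring of a $p$-group. Bouc embeds the functor $B^\times$ in the dual of the Burnside functor, compares it there with a representation functor, and concludes that it is {\em rational}, so that it can be read from a genetic basis. We use this idea twice. First, $K$-theory with its Adams operation is a functor to a category on which a representation lattice is a faithful invariant, so it splits along a genetic basis. Second, $K(1)$-local cohomotopy in degree zero embeds in a dual Burnside functor, where its torsion becomes equal to $B^\times$. This second step also relies on a formula of S.~Carmeli and A.~Yuan (\cite{cy}).

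Section~2 collects what is needed on genetic bases and units. Section~3 expresses $L_G$ in terms of classifying spaces of Weyl groups. The splitting for $p$-groups is proved in Section~4, and extended to all finite groups in Section~5. Section~6 is devoted to degree zero. The primes are put together in Section~7, which contains the main theorem and its consequences.

\section{Genetic bases and units}
\begin{nota}
If $G$ is a finite group, then $B(G)$ is its Burnside ring, and $|X^H|$ is the mark of $X\in B(G)$ at the subgroup $H$. The ring of representations over a field $F$ is $R_F(G)$. The elements of the kernel of $B(G)\to R_\Q(G)$ are the {\em Brauer relations}, and the image of this map is denoted by $\overline{B}(G)$. We set $W_G(H)=N_G(H)/H$. If $\mathcal{X}$ is a set of subgroups of $G$ closed under conjugation, then $[\mathcal{X}]$ is a set of representatives of its conjugacy classes. The ring of $p$-adic integers is $\Z_p$.
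\end{nota}

We refer to \cite{book} for biset functors. A {\em Roquette} $p$-group is a $p$-group whose normal abelian subgroups are cyclic. It is cyclic, generalized quaternion, or dihedral or semidihedral of order at least 16. Such a group $R$ has a unique faithful irreducible rational representation $\Phi_R$, so its faithful irreducible complex characters form a single Galois orbit.

\begin{notadef}
Let $P$ be a $p$-group. If $Q\leq P$, set $R_Q=W_P(Q)$, and let $\Indinf_{R_Q}^P$ denote inflation to $N_P(Q)$ followed by induction to $P$. The subgroup $Q$ is {\em genetic} if $R_Q$ is a Roquette group, and if $\Indinf_{R_Q}^P$ induces an isomorphism on the endomorphism algebra of $\Phi_{R_Q}$. A {\em genetic basis} is a set $\cG$ of genetic subgroups such that the modules $\Indinf_{R_Q}^P\Phi_{R_Q}$, for $Q\in\cG$, represent each simple $\Q P$-module exactly once.
\end{notadef}

A $p$-biset functor is {\em rational} when its value at $P$ is the direct sum, through the maps $\Indinf_{R_Q}^P$, of the faithful parts of its values at the groups $R_Q$. Representation functors are the basic examples. The following statement gathers theorems of Roquette, Ritter and Segal, in the form given by Bouc.

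\begin{thm}[\cite{book}, Chapter 9]\label{roquette}
Every $p$-group $P$ has a genetic basis $\cG$. For $F=\Q$, $\R$ or $\C$, the maps $\Indinf_{R_Q}^P$ give a bijection from the disjoint union, over $Q\in\cG$, of the sets of faithful simple $FR_Q$-modules to the set of simple $FP$-modules, up to isomorphism. This bijection preserves endomorphism algebras. Moreover $\overline{B}(P)=R_\Q(P)$, and this is the group of Galois invariant elements of $R_\R(P)$.
\end{thm}

Identify $\F_2B^*(P)=\Hom(B(P),\F_2)$ with the group of conjugation invariant functions from the set of subgroups of $P$ to $\F_2$. For $u\in B^\times(P)$, define $s(u)\in\F_2B^*(P)$ by $|u^H|=(-1)^{s(u)(H)}$.

\begin{thm}[Bouc \cite{units}]\label{bouc}
The map $s:B^\times\to\F_2B^*$ is an injective morphism of biset functors. Let $P$ be a 2-group, and let $V$ run through representatives of the Galois orbits of absolutely simple $\R P$-modules. Then the functions $H\mapsto\dim V^H \bmod 2$ form an $\F_2$-basis of $s\big(B^\times(P)\big)$.
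\end{thm}

In \cite{units}, the basis is obtained by inflation and tensor induction from a unit $\upsilon_{R_Q}$, for each $Q\in\cG$ such that $R_Q$ is trivial, of order 2, or dihedral. This agrees with the above statement, because $s(\upsilon_R)$ is the dimension function modulo 2 of a faithful simple $\R R$-module.

\section{Reduction to classifying spaces}
\begin{nota}
Let $p$ be a prime. Then $\cC_p$ is the set of cyclic subgroups of $G$ of order prime to $p$, and $\cH_p$ is the set of subgroups $H$ such that $O^p(H)\in\cC_p$. The set $\cM_p$ consists of those $H\in\cH_p$ for which $H/O^p(H)$ is cyclic.

The localization of the $G$-sphere $\Sph$ with respect to $KU_G/p$ is denoted by $L_{G,p}$. The non-equivariant $K(1)$-local sphere at $p$ is denoted by $J$. If $E$ is a spectrum and $W$ is a finite group, set $E^{BW}=\map(\Sigma^\infty_+BW,E)$.
\end{nota}

The geometric fixed point functors $\Phi^H$ are symmetric monoidal and jointly conservative. The spectrum $\Phi^HKU_G$ is zero unless $H$ is cyclic. If $H$ is cyclic of order $n$, it is a $KU$-module with homotopy $\Z[\zeta_n,1/n]\otimes\pi_*KU$ (\cite{tomdieck}, Section~7.7). Hence a $G$-spectrum $X$ is $KU_G/p$-acyclic if and only if $\Phi^CX$ is $K(1)$-acyclic for all $C\in\cC_p$. It is $KU_G\otimes\Q$-acyclic if and only if $\Phi^CX\otimes\Q=0$ for all cyclic subgroups $C$.

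The two propositions below extend the use of idempotents and fracture squares made in \cite{bgs}, \cite{cfgms} and \cite{li}.

\begin{prop}\label{weyl}
There is an equivalence of ring spectra
$$(L_{G,p})^G\simeq\prod_{C\in[\cC_p]}J^{BW_G(C)}\;.$$
The component at $C$ of the image of $X\in B(G)=\pi_0^G\Sph$ is the image of $X^C\in B\big(W_G(C)\big)$.
\end{prop}
\begin{pf}
Let $\Psi$ send a $G$-spectrum $X$ to the family $(L_{K(1)}\Phi^CX)_{C\in[\cC_p]}$, where the term at $C$ is a $K(1)$-local spectrum with Borel action of $W_G(C)$. This functor is symmetric monoidal and preserves colimits, and its kernel consists of the $KU_G/p$-acyclic spectra. So its right adjoint $\rho$ takes $KU_G/p$-local values.

By Dress's theorem (\cite{dress}), there is an idempotent $e_C\in\Z_{(p)}B(G)$ whose mark at $H$ is 1 if $O^p(H)$ is conjugate to $C$, and 0 otherwise. Set $E_C=e_C(\Sigma^\infty_+G/C)_{(p)}$. The only non-zero mark of $\Res_C^Ge_C$ is at $C$. Hence for any $p$-local $X$, the functor $\Phi^C$ induces an equivalence
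$$\map(E_C,X)=e_CX^C\to\Phi^CX\;.$$
On the other hand $\Psi E_C$ is the free object $L_{K(1)}\Sigma^\infty_+W_G(C)$ at $C$, and zero elsewhere. Thus $\Phi^C\rho Y\simeq\map(\Psi E_C,Y)\simeq Y_C$ for any family $Y$, and this equivalence is the counit of the adjunction. It follows that $\rho\Psi$ is the localization functor. Finally $(L_{G,p})^G=\map(\Psi\Sph,\Psi\Sph)$, and both assertions follow.
\end{pf}

\begin{prop}\label{fracture}
Let $e\in\Q B(G)$ be the idempotent with mark 1 at the cyclic subgroups and 0 at the others. Set $\widehat{L}=\prod_pL_{G,p}$. Then $L_G$ is the pullback of
$$e(\Sph\otimes\Q)\longrightarrow e(\widehat{L}\otimes\Q)\longleftarrow\widehat{L}\;.$$
\end{prop}
\begin{pf}
The functor $X\mapsto e(X\otimes\Q)$ is localization with respect to $KU_G\otimes\Q$. So the pullback $L$ is $KU_G$-local, and $L\to e(\Sph\otimes\Q)$ is a $KU_G\otimes\Q$-equivalence. Moreover $L/p\simeq L_{G,p}/p$ for each $p$. Hence $KU_G\to KU_G\otimes L$ is an equivalence rationally and modulo each prime, so it is an equivalence.
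\end{pf}

\section{The splitting for $p$-groups}
In Sections 4, 5 and 6, the prime $p$ is fixed, and $K$-theory spectra are $p$-completed. The group $\Gamma=\Z_p^\times$ acts on them by the Adams operations $\psi^u$. If $p$ is odd, set $k=KU$, and let $g$ be a topological generator of $\Gamma$. If $p=2$, set $k=KO$ and $g=5$. In both cases (\cite{bousfield})
$$J\simeq\fib(\psi^g-1:k\to k)\;.$$
On $KSp=\Sigma^4KO$, the operation $\psi^u$ is normalized to be the identity on $\pi_0$. Thus for each of $KU$, $KO$ and $KSp$, it is multiplication by $u^i$ on $\pi_{2i}$.

\begin{notadef}
A $k$-module is {\em standard} if it is a retract of a finite wedge of copies of $KU$ when $p$ is odd, and of copies of $KO$, $KU$ and $KSp$ when $p=2$. Let $\cA$ be the following additive category:
\begin{itemize}
\item An object is a standard module $M$, together with a homotopy class of $\psi^g$-semilinear equivalences $\psi:M\to M$.
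\item A morphism is a homotopy class of $k$-linear maps commuting with $\psi$ up to homotopy.
\end{itemize}
Set $\Lambda(M)=\pi_0(KU\otimes_kM)$ and $F(M)=\fib(\psi-1)$.
\end{notadef}

The homotopy type of $F(M)$ only depends on the isomorphism class of $M$ in $\cA$, and $F$ takes direct sums to wedges. The $\Z_p$-lattice $\Lambda(M)$ carries the automorphism $\psi^g\otimes\psi$ and, when $p=2$, the involution $\psi^{-1}\otimes1$. Morphisms of $\cA$ commute with both.

\begin{lem}\label{faithful}
Homotopy classes of linear, or of semilinear, maps between standard modules are determined by their effect on $\Lambda$. Such a map is an equivalence if it induces an isomorphism on $\Lambda$. The Krull--Schmidt theorem holds in $\cA$.
\end{lem}
\begin{pf}
For $p=2$, Wood's theorem gives $KU\simeq KO\otimes C\eta$, and the cone $C\eta$ is self-dual up to a double suspension. Together with Bott periodicity, this shows that the function module of two standard modules is standard. For $p$ odd this is clear. So $\pi_0$ of the function module is a free $\Z_p$-module of finite rank, and it embeds in its complexification. Since $KU\otimes_kM$ is the free $KU$-module on $\Lambda(M)$, this proves the first assertion for linear maps. A semilinear map is a linear map to a module obtained by restriction of scalars along an Adams operation, and this module is again standard. The second assertion holds because $\eta$ is nilpotent, so that $KU\otimes_k-$ is conservative.

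Idempotents split in the homotopy category of $k$-modules, hence also in $\cA$. As the morphism groups of $\cA$ are finitely generated $\Z_p$-modules, the last assertion follows.
\end{pf}

We recall some consequences of the Atiyah--Segal completion theorem (\cite{as}). If $P$ is a $p$-group, then $KU^0(BP)=\Z_pR_\C(P)$, and $\Gamma$ acts on it by Galois conjugation. If $p=2$, the $KO$-module $KO^{BP}$ is a wedge indexed by the simple $\R P$-modules $V$, with a summand $KO$, $KU$ or $KSp$ according as $\End(V)$ is $\R$, $\C$ or $\mathbb{H}$. For any finite group $W$, the ring $KU^0(BW)$ is local, and $\overline{\Q}_p\otimes_{\Z_p}KU^0(BW)$ is the ring of class functions on the $p$-elements of $W$, with $(\psi^uf)(x)=f(x^u)$.

If $P$ is a Sylow $p$-subgroup of $W$, then $\Ind_P^W\Res_P^W$ acts on $KU^0(BW)$ as multiplication by the unit $[W/P]$. So it is an equivalence of $k^{BW}$, and of $J^{BW}$. In particular $k^{BW}$ is standard.

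\begin{nota}
Let $M(W)$ be the object $(k^{BW},\psi^g)$ of $\cA$, so that $\Lambda\big(M(W)\big)=KU^0(BW)$ and $F\big(M(W)\big)=J^{BW}$. If $R$ is a Roquette $p$-group, let $\partial M(R)$ be the wedge of the summands of $M(R)$ indexed by faithful representations.
\end{nota}

The projection onto $\partial M(R)$ commutes with $\psi$, by Lemma~\ref{faithful}. So $\partial M(R)$ is a direct summand of $M(R)$ in $\cA$. Restriction, inflation and induction come from stable maps between classifying spaces. So they are morphisms in $\cA$, and they induce the usual operations on characters. The next result says that $P\mapsto M(P)$ has the defining property of a rational functor.

\begin{prop}\label{rational}
If $\cG$ is a genetic basis of the $p$-group $P$, then
$$\bigoplus_{Q\in\cG}\Indinf_{R_Q}^P:\bigoplus_{Q\in\cG}\partial M(R_Q)\to M(P)$$
is an isomorphism in $\cA$.
\end{prop}
\begin{pf}
It induces an isomorphism on $\Lambda$ by Theorem~\ref{roquette}, so Lemma~\ref{faithful} applies.
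\end{pf}

\begin{lem}\label{cyclic}
Let $M\in\cA$. Suppose that $M=M_0\vee\dots\vee M_{t-1}$ as a $k$-module, and that $\psi$ permutes the lattices $\Lambda(M_j)$ cyclically. Then $F(M)$ is the fibre of $\psi^t-1$ on $M_0$, where $\psi^t$ denotes the $t$-th iterate of $\psi$.
\end{lem}
\begin{pf}
By Lemma~\ref{faithful}, the components $M_j\to M_{j+1}$ of $\psi$ are equivalences, and the others are null. Row and column operations then reduce $\psi-1$ to the sum of $\psi^t-1$ on $M_0$ and of an equivalence.
\end{pf}

\begin{notadef}\label{types}
Let $p=2$, and let $m\geq4$ denote a power of~2. The {\em type} $\tau$ of a Roquette 2-group $R$, the spectrum $k_\tau$ and the unit $u_\tau$ are given by the following table, in which the subscript of a group is its order.
$$\begin{array}{c|c|c|c}
\tau&R&k_\tau&u_\tau\\\hline
O_4&\un,\ C_2&KO&5\\
O_m\ (m\geq8)&D_{2m}&KO&5^{m/4}\\
Sp_m&Q_{2m}&KSp&5^{m/4}\\
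U_m&C_m&KU&5^{m/4}\\
U'_m\ (m\geq8)&SD_{2m}&KU&-5^{m/8}
\end{array}$$
Set $J_\tau=\fib(\psi^{u_\tau}-1:k_\tau\to k_\tau)$.
\end{notadef}

\begin{lem}\label{blocks}
Let $R$ be a Roquette 2-group of type $\tau$. Then $F\big(\partial M(R)\big)\simeq J_\tau$. The endomorphism ring of $\partial M(R)$ in $\cA$ is local, with residue field $\F_2$. Two such objects are isomorphic if and only if they have the same type.
\end{lem}
\begin{pf}
The number $t$ of faithful simple $\R R$-modules is $m/8$ for $SD_{2m}$, and $m/4$ in the other cases. The module $\partial M(R)$ is a wedge of $t$ copies of $k_\tau$, which $\psi$ permutes cyclically. The $t$-th iterate of $\psi$ is semilinear for $\psi^{5^t}$. It fixes each faithful irreducible character, except for $SD_{2m}$, where it sends this character to its complex conjugate. By Lemma~\ref{faithful}, it is equal to $\psi^{u_\tau}$ on $k_\tau$. Lemma~\ref{cyclic} now gives the first assertion.

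Let $\Gamma_\tau\leq\Gamma$ be the stabilizer of a faithful irreducible character. Then $\Lambda\big(\partial M(R)\big)=\Z_2[\Gamma/\Gamma_\tau]$. So the endomorphism ring of $\partial M(R)$ is a $\Z_2$-subalgebra of the local ring $\Z_2[\Gamma/\Gamma_\tau]$. It is therefore local, and its residue map is the augmentation modulo~2. Finally, the pair $(\Gamma_\tau,k_\tau)$ determines $\tau$, and $\partial M(\un)$ and $\partial M(C_2)$ are both isomorphic to $(KO,\psi^5)$.
\end{pf}

\begin{lem}\label{groups}
The homotopy groups of the spectra $J_\tau$ are as follows, for $i\in\Z$.
$$\begin{array}{c|c|c|c|c}
n&O_m&Sp_m&U_m&U'_m\\\hline
0&\Z_2\oplus\Z/2&\Z_2&\Z_2&\Z_2\\
4i-1&\Z_2/(2mi)&\Z_2/(2mi)&\Z_2/(2mi)&\Z_2/(mi)\\
8i+1&(\Z/2)^2&0&\Z/m&\Z/2\\
8i+5&0&(\Z/2)^2&\Z/m&\Z/2\\
8i\ (i\neq0),\ \ 8i+2&\Z/2&0&0&0\\
8i+4,\ \ 8i+6&0&\Z/2&0&0
\end{array}$$
\end{lem}
\begin{pf}
The integers $5^j-1$ and $4j$ have the same 2-adic valuation, and $5^j+1\equiv2$ modulo 4. The long exact sequence of the fibre then gives the table, up to the structure of the two groups of order 4. In these cases $\pi_nk_\tau$ is generated by $\eta b$, where $b$ generates $\pi_{n-1}k_\tau\cong\Z_2$, and we need a lift of $\eta b$ of order~2.

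Extend $\eta$ to a map $\tilde\eta:\Sigma S^0/2\to S^0$. The element $(\psi^{u_\tau}-1)b$ is divisible by~4, and the identity of $S^0/2$ has order~4. Hence $b\circ\tilde\eta$ lifts to $J_\tau$, and the restriction of a lift to the bottom cell is the required element.
\end{pf}

\section{The splitting for arbitrary groups}
Let $W$ be a finite group, with Sylow $p$-subgroup $P$. We saw that $M(W)$ is a direct summand of $M(P)$. It remains to determine which one.

\begin{thm}\label{odd}
Let $p$ be odd. If $D$ is a cyclic $p$-subgroup of $W$, let $\Gamma_D$ be the preimage under $\Gamma\to\Aut(D)$ of the image of $N_W(D)$, and let $g_D$ be a topological generator of $\Gamma_D$. Then
$$J^{BW}\simeq\bigvee_D\fib(\psi^{g_D}-1:KU\to KU)\;,$$
where $D$ runs through the cyclic $p$-subgroups of $W$ up to conjugation. The summand indexed by $D$ has $\pi_0=\Z_p$ and $\pi_{2i-1}=\Z_p/(g_D^i-1)$ for $i\in\Z$, and its other homotopy groups are zero.
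\end{thm}
\begin{pf}
The lattice $\Lambda=KU^0(BW)$ is a direct summand of $\Z_pR_\C(P)$, which is a permutation module for a finite quotient $\Delta\times\mu_{p-1}$ of $\Gamma$, where $\Delta$ is a cyclic $p$-group. The indecomposable summands of permutation modules for this group are the modules $\Z_p[\Delta/\Delta']\otimes\omega$, where $\Delta'\leq\Delta$ and $\omega$ is a character of $\mu_{p-1}$. Their characters are linearly independent, so $\Lambda$ is determined by its character.

Hence $\Lambda$ is isomorphic to the permutation module on the conjugacy classes of $p$-elements of $W$, that is, to $\bigoplus_D\Z_p[\Gamma/\Gamma_D]$. A basis permuted by $\Gamma$ splits $M(W)$ as a wedge of copies of $KU$. Lemma~\ref{cyclic} completes the proof, with $g_D=g^{|\Gamma:\Gamma_D|}$. Any other generator gives the same fibre, namely the homotopy fixed points of $\Gamma_D$ on $KU$.
\end{pf}

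For $p=2$, the group $\Gamma$ is not procyclic, and real types must also be told apart from quaternionic ones. The multiplicities are then ranks of matrices indexed by a genetic basis.

\begin{nota}\label{mult}
Let $p=2$, and let $\cG$ be a genetic basis of $P$. For $Q\in\cG$, let $\chi_Q$ be the character of $P$ obtained by applying $\Indinf_{R_Q}^P$ to a faithful irreducible character of $R_Q$, and let $\sigma_Q$ be the sum of the distinct Galois conjugates of $\chi_Q$. For a type $\tau$, let $n_\tau(W)$ be the rank over $\F_2$ of the matrix
$$\Big(\big\langle\Ind_P^W\chi_Q,\,\Ind_P^W\sigma_{Q'}\big\rangle_W\Big)_{Q,Q'}\;,$$
where $Q$ and $Q'$ run through the elements of $\cG$ such that $R_Q$ and $R_{Q'}$ have type $\tau$.
\end{nota}

If $W=P$, this is an identity matrix, so $n_\tau(P)$ is the number of simple $\Q P$-modules of type $\tau$.

\begin{thm}\label{two}
If $p=2$, then $J^{BW}\simeq\bigvee_\tau J_\tau^{\vee n_\tau(W)}$.
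\end{thm}
\begin{pf}
By Proposition~\ref{rational}, Lemma~\ref{blocks} and the Krull--Schmidt theorem, the object $M(W)$ is a direct sum of objects $\partial M(R)$. Fix a Roquette group $R$ of type $\tau$. For $M\in\cA$, let $T(M)$ be the quotient of $\Hom_\cA\big(\partial M(R),M\big)$ by the subgroup of morphisms which are not split injective. Then $T$ is an additive functor to $\F_2$-vector spaces, and $\dim T(M)$ is the multiplicity of $\partial M(R)$ in $M$.

The endomorphism $f=\Res_P^W\Ind_P^W$ of $M(P)$ is a split surjection onto $M(W)$, followed by a split injection. So $\dim T\big(M(W)\big)$ is the rank of $T(f)$. The entry of $T(f)$ indexed by $(Q,Q')$ is the residue class of the component $\partial M(R_Q)\to\partial M(R_{Q'})$ of $f$. By the proof of Lemma~\ref{blocks}, this is the sum modulo 2 of the multiplicities in $f(\chi_Q)$ of the Galois conjugates of $\chi_{Q'}$. By Frobenius reciprocity, it is the entry given in Notation~\ref{mult}.
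\end{pf}

\begin{rem}
Links between the $K$-theoretic localization of $BW$ and representations go back to Fiedorowicz, Hauschild and May (\cite{fhm}) and to Kuhn (\cite{kuhn}). Decomposing a $p$-group itself along a genetic basis, in a suitable additive category, is the idea behind Bouc's Roquette category (\cite{roquettecat}).
\end{rem}

\section{A morphism to the dual Burnside functor}
If $p$ is odd, then $\pi_0J=\Z_p$. If $p=2$, then $\pi_0J=\Z_2[\eps]/(2\eps,\eps^2)$. Here $\eps=\delta(\eta)$, where $\delta:\Sigma^{-1}k\to J$ is the connecting map.

For a finite group $H$ and a $K(1)$-local spectrum $E$ with an action of $H$, the Tate construction $E^{tH}$ is $K(1)$-acyclic (\cite{hs}, \cite{hl}). When the action is trivial, the inverse of the norm map gives an {\em integration} map $\int_H:E^{BH}\to E$. It is natural in $E$, and $\int_H\circ\Ind_{H'}^H=\int_{H'}$ for $H'\leq H$. We use the following result.

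\begin{thm}[Carmeli--Yuan \cite{cy}]\label{cy}
If $p=2$ and $H$ is a finite 2-group, then $\int_H1=1+\log_2|H|\cdot\eps$ in $\pi_0J$.
\end{thm}

\begin{nota}
Let $p=2$, and let $P$ be a 2-group. If $x\in\pi_0J^{BP}$ and $H\leq P$, set $\varphi_H(x)=\int_H\Res_H^Px$. Define
$$\varphi:\pi_0J^{BP}\to\Hom\big(B(P),\pi_0J\big)$$
by $\varphi(x)(P/H)=\varphi_H(x)$.
\end{nota}

The natural map $B(P)\to\pi_0J^{BP}$ sends $P/H$ to $\Ind_H^P1$, and commutes with restriction, induction and inflation. So by Theorem~\ref{cy}, for a finite $P$-set $X$,
\begin{equation}\label{phi}
\varphi_H(X)=\sum_{x\in[H\backslash X]}\big(1+\log_2|H_x|\cdot\eps\big)\;,
\end{equation}
where $H_x$ is the stabilizer of $x$ in $H$.

\begin{prop}\label{embedding}
The map $\varphi$ is injective, and it sends the torsion subgroup of $\pi_0J^{BP}$ onto $\eps\cdot s\big(B^\times(P)\big)$. Hence this torsion subgroup is isomorphic to $B^\times(P)$, compatibly with conjugation, restriction, induction and inflation.
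\end{prop}
\begin{pf}
By Theorem~\ref{roquette}, the invariants of $\psi$ on $\pi_0KO^{BP}$ are $\Z_2R_\Q(P)$. So there is an exact sequence
\begin{equation}\label{ses}
0\to(\pi_1KO^{BP})/(\psi-1)\stackrel{\delta}{\longrightarrow}\pi_0J^{BP}\to\Z_2R_\Q(P)\to0\;.
\end{equation}
The elements $\eta V$, where $V$ is an absolutely simple $\R P$-module, form an $\F_2$-basis of $\pi_1KO^{BP}$, which is permuted by $\psi$. So the torsion subgroup has a basis consisting of the elements $\delta(\eta V)$, with one $V$ in each Galois orbit.

The linear form $\int_H$ on $\pi_0KO^{BH}=\Z_2R_\R(H)$ is Galois invariant, by naturality. It has value 1 on each transitive permutation module, by (\ref{phi}). These two properties determine it, since Galois orbit sums are virtual permutation modules. So it is the form $V\mapsto\dim V^H$. By naturality again,
\begin{equation}\label{tors}
\varphi_H\big(\delta(\eta V)\big)=\dim V^H\cdot\eps\;.
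\end{equation}
Theorem~\ref{bouc} now shows that $\varphi$ maps the torsion subgroup isomorphically onto $\eps\cdot s\big(B^\times(P)\big)$. The compatibilities hold because $s$, the map $V\mapsto\delta(\eta V)$ and the dimension function all commute with the listed operations.

Finally, if $\varphi(x)=0$, then the image $V$ of $x$ in $\Z_2R_\Q(P)$ satisfies $\dim V^H=0$ for all $H$. So $V=0$, the element $x$ is torsion, and $x=0$.
\end{pf}

\begin{prop}\label{onto}
For any prime $p$ and any $p$-group $P$, the map $\pi_0J\otimes B(P)\to\pi_0J^{BP}$ is surjective.
\end{prop}
\begin{pf}
If $p$ is odd, then $\pi_0J^{BP}=\Z_pR_\Q(P)$, and Theorem~\ref{roquette} applies. Let $p=2$. By Theorem~\ref{roquette} and (\ref{ses}), it is enough to show that each $\delta(\eta V)$ lies in the image. We use induction on $|P|$. The images are stable under induction and inflation, so we may assume that $P$ is trivial, of order 2, or dihedral, and that $V$ is faithful. In the first two cases $V$ comes from some $X\in B(P)$, and $\delta(\eta V)=\eps X$.

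Let $P$ be dihedral with centre $Z$, and let $I$ and $I'$ be non-conjugate non-central subgroups of order~2. Then
$$\Theta=(P/I-P/IZ)-(P/I'-P/I'Z)$$
is a Brauer relation, as both brackets afford $\Phi_P$. So its image in $\pi_0J^{BP}$ is torsion. Its restriction to the cyclic group $I$ is zero, thus $\varphi_I(\Theta)=0$.

The Brauer relations of the Klein four group $E=IZ$ are the multiples of
$$\Theta_E=E/\un-\sum_{|A|=2}E/A+2\,E/E\;.$$
Since $|\Theta^E|=-|N_P(E):E|=-2$, we have $\Res_E^P\Theta=-\Theta_E$. By (\ref{phi}), $\varphi_E(\Theta_E)=1-3(1+\eps)+2=\eps$. So $\varphi_I(\Theta)\neq\varphi_{IZ}(\Theta)$.

By (\ref{tors}), the maps $\varphi_I$ and $\varphi_{IZ}$ agree on the basis elements $\delta(\eta V')$ with $V'$ inflated from $P/Z$. Hence the only other basis element $\delta(\eta V)$ occurs in the image of $\Theta$. The inflated elements lie in the image by induction, and so does $\delta(\eta V)$.
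\end{pf}

We return to an arbitrary finite group $G$.

\begin{lem}\label{marks}
For $n=0$ and $n=-1$, the $B(G)$-module $\Q\otimes\pi_n^GL_{G,p}$ is isomorphic to $\bigoplus_{H\in[\cM_p]}\Q_p$, where $X$ acts on the summand $H$ by $|X^H|$. For the other values of $n$, the group $\pi_n^GL_{G,p}$ is finite.
\end{lem}
\begin{pf}
Let $C\in\cC_p$ and $W=W_G(C)$. For $n=0$ and $n=-1$, the group $\Q\otimes\pi_nJ^{BW}$ is respectively the group of invariants and of coinvariants of $\Gamma$ on $\Q\otimes KU^0(BW)$. Since $\Gamma$ acts through a finite quotient, both are isomorphic to the space of $\Q_p$-valued functions on the conjugacy classes of cyclic $p$-subgroups $H/C$ of $W$. An element $X$ acts at $H/C$ by $|(X^C)^{H/C}|=|X^H|$. Now use Proposition~\ref{weyl}. Finiteness follows from Theorems~\ref{odd} and~\ref{two} and Lemma~\ref{groups}.
\end{pf}

\begin{nota}
If $H\in\cH_2$ and $C=O^2(H)$, let $\varphi_H:\pi_0J\otimes B(G)\to\pi_0J$ be the $\pi_0J$-linear map whose value on a finite $G$-set $X$ is
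$$\varphi_H(X)=\sum_{x\in[H\backslash X^C]}\big(1+\log_2|H_x:C|\cdot\eps\big)\;.$$
\end{nota}

\begin{thm}\label{pizero}
The morphism of Green functors $\pi_0J\otimes B\to\underline{\pi}_0L_{G,p}$ is surjective. Its kernel at $G$ is
\begin{enumerate}
\item the intersection of the kernels of the marks at $H\in\cM_p$, if $p$ is odd;
\item the intersection of the kernels of the maps $\varphi_H$ for $H\in\cH_2$, if $p=2$.
\end{enumerate}
Moreover, the torsion subgroup of $\pi_0^GL_{G,2}$ is isomorphic to
$$\bigoplus_{C\in[\cC_2]}\ \varprojlim_{P}B^\times(P)\;,$$
where the limit is over the 2-subgroups $P$ of $W_G(C)$, with respect to restriction and conjugation.
\end{thm}
\begin{pf}
Restriction to a subgroup preserves acyclic objects and local objects, so it is enough to consider the value at $G$. Let $C\in\cC_p$, and let $P$ be a Sylow $p$-subgroup of $W=W_G(C)$. Induction from $P$ is surjective on $\pi_0J^{BW}$. So by Proposition~\ref{onto}, this $\pi_0J$-module is generated by the $W$-sets $N_G(C)/H$, where $H/C\leq P$. Since $C$ is the only subgroup of its order in $H$, we have $(G/H)^C=N_G(C)/H$. Thus in Proposition~\ref{weyl}, the element $e_C\cdot G/H$ maps to this generator in the factor $C$, and to zero in the other factors. This proves surjectivity.

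If $p$ is odd, then $\pi_0^GL_{G,p}$ is torsion free by Theorem~\ref{odd}, and Lemma~\ref{marks} gives the kernel. If $p=2$, then restriction from $W$ to $P$ is injective, so the kernel is given by Proposition~\ref{embedding} and (\ref{phi}). Finally, by the stable element theorem, $\pi_0J^{BW}$ is the limit of the groups $\pi_0J^{BP}$ over the 2-subgroups $P$ of $W$. The last assertion follows from Proposition~\ref{embedding}.
\end{pf}

\begin{rem}
If $P$ is a 2-group, a Brauer relation of $P$ maps to the unit whose sign at $H$ is given by the sum of the integers $\log_2|O|$, over its $H$-orbits $O$ counted with multiplicity. This map from Brauer relations to units is the reduced Tornehave morphism studied by L.~Barker (\cite{barker}). For the Klein four group, compare \cite{szymik}.
\end{rem}

\section{The homotopy groups of $L_G$}
\begin{nota}
Let $c$ be the number of conjugacy classes of cyclic subgroups of $G$, and let $d_p$ be the number of conjugacy classes of non-cyclic subgroups in $\cM_p$. With Notations~\ref{types} and~\ref{mult}, set
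$$N_\tau=\sum_{C\in[\cC_2]}n_\tau\big(W_G(C)\big)\;,\qquad r=\sum_mN_{O_m}\;,\qquad h=\sum_mN_{Sp_m}\;.$$
If $p$ is odd and $H\in\cM_p$, let $g_H$ be a topological generator of the preimage in $\Z_p^\times$ of the image of $N_G(H)\to\Aut\big(H/O^p(H)\big)$.
\end{nota}

\begin{thm}\label{main}
Let $G$ be a finite group.
\begin{enumerate}
\item If $n\notin\{0,-1,-2\}$, then $\pi_n^GL_G$ is finite. Its 2-part is $\bigoplus_\tau(\pi_nJ_\tau)^{N_\tau}$, where $\pi_nJ_\tau$ is given by Lemma~\ref{groups}. For $p$ odd, its $p$-part is zero if $n$ is even, and it is $\bigoplus_{H\in[\cM_p]}\Z_p/(g_H^i-1)$ if $n=2i-1$.
\item In the three remaining degrees,
\begin{align*}
\pi_0^GL_G&\cong\Z^c\oplus\bigoplus_p\Z_p^{d_p}\oplus(\Z/2)^r\;,\\
\pi_{-1}^GL_G&\cong\bigoplus_p\Z_p^{d_p}\;,\\
\pi_{-2}^GL_G&\cong(\Q/\Z)^c\oplus(\Z/2)^h\;.
\end{align*}
\item The ring $\pi_0^GL_G$ is the subring of $\prod_p\pi_0^GL_{G,p}$ consisting of the families $(x_p)$ such that, for each cyclic subgroup $H$, the mark $|x_p^H|$ is an integer independent of $p$. Together with Theorem~\ref{pizero}, this determines the Green functor $\underline{\pi}_0L_G$.
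\end{enumerate}
\end{thm}
\begin{pf}
Set $A_{n,p}=\pi_n^GL_{G,p}$ and $A_n=\prod_pA_{n,p}$. The groups $A_{n,p}$ are given by Proposition~\ref{weyl} and Theorems~\ref{odd} and~\ref{two}. If $p\nmid2|G|$, then $A_{n,p}\cong(\pi_nJ)^c$. For $n\neq0,-1$, this vanishes unless $2(p-1)$ divides $n+1$, so $A_n$ is finite. Proposition~\ref{fracture} gives a long exact sequence
$$\cdots\to\pi_n^GL_G\to e(\Q\otimes\pi_n^G\Sph)\oplus A_n\stackrel{\alpha_n}{\longrightarrow}e(\Q\otimes A_n)\to\pi_{n-1}^GL_G\to\cdots$$
Here $e(\Q\otimes\pi_n^G\Sph)$ is $\Q\overline{B}(G)$ for $n=0$, and zero otherwise. This proves Assertion~1.

Let $n=0$ or $n=-1$. Let $A'_{n,p}$ and $\overline{A}_{n,p}$ be the kernel and the image of $A_{n,p}\to e(\Q\otimes A_{n,p})$. By Lemma~\ref{marks}, we have $\overline{A}_{n,p}\cong\Z_p^c$, and $A'_{n,p}$ is the direct sum of $\Z_p^{d_p}$ and the torsion subgroup of $A_{n,p}$. This torsion subgroup is $(\Z/2)^r$ if $(n,p)=(0,2)$, and zero otherwise. In particular $A'_{n,p}=0$ for almost all $p$, and so
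$$e(\Q\otimes A_n)=\Q\otimes\prod_p\overline{A}_{n,p}\cong\Q\otimes\widehat{\Z}^c\;.$$

By Theorem~\ref{pizero}, we have $\overline{A}_{0,p}=\Z_p\overline{B}(G)$. Since $\Q+\widehat{\Z}=\Q\otimes\widehat{\Z}$ and $\Q\cap\widehat{\Z}=\Z$, the map $\alpha_0$ is surjective, and its kernel is the preimage of $\overline{B}(G)$ in $A_0$. As $A_1$ is finite, this kernel is $\pi_0^GL_G$. An element of $\widehat{\Z}\otimes\overline{B}(G)$ lies in $\overline{B}(G)$ exactly when its marks at the cyclic subgroups are integers, and Assertion~3 follows. We also get an extension of the free group $\overline{B}(G)\cong\Z^c$ by $\bigoplus_pA'_{0,p}$, which gives the formula for $\pi_0^GL_G$.

Since $\alpha_0$ is surjective, $\pi_{-1}^GL_G$ is the kernel $\bigoplus_pA'_{-1,p}$ of $\alpha_{-1}$. The cokernel of $\alpha_{-1}$ is $(\Q/\Z)^c$. So $\pi_{-2}^GL_G$ is an extension of $A_{-2}\cong(\Z/2)^h$ by a divisible group, and it splits.
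\end{pf}

\begin{exs}
If $G$ is a $p$-group of odd order, then $d_q=0$ for all primes $q$, and $r=c$, $h=0$. We recover the formula $\pi_0^GL_G\cong R_\Q(G)\otimes(\Z\oplus\Z/2)$ of \cite{bgs}.

If $G=Q_8$, then $N_{O_4}=4$ and $N_{Sp_4}=1$. Hence
$$\pi_0^GL_G\cong\Z^5\oplus(\Z/2)^4,\quad\pi_{-2}^GL_G\cong(\Q/\Z)^5\oplus\Z/2,\quad\pi_4^GL_G\cong\Z/2\;.$$

If $G=A_5$, the cyclic subgroups of odd order have Weyl groups $A_5$, $C_2$ and $C_2$, and each of these contributes two summands of type $O_4$. The subgroups $S_3$ and $D_{10}$ give $d_2=2$. Hence
$$\pi_0^GL_G\cong\Z^4\oplus\Z_2^2\oplus(\Z/2)^6,\qquad\pi_3^GL_G\cong(\Z/8)^6\oplus(\Z/3)^4\oplus\Z/5\;.$$
\end{exs}

\begin{rem}
In degree $n\neq0$, restrictions and transfers can be read from Proposition~\ref{weyl} and from the natural exact sequences
$$0\to(\pi_{n+1}k^{BW})/(\psi-1)\to\pi_nJ^{BW}\to(\pi_nk^{BW})^\psi\to0\;.$$
One of the outer terms vanishes, unless $p=2$ and $n\equiv1$ modulo 4. In that case Theorem~\ref{main} gives the groups, but we have not determined the extension of Mackey functors.
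\end{rem}

\begin{cor}
The following conditions on a finite group $G$ are equivalent:
\begin{enumerate}
\item The group $G$ has no non-abelian subgroup $C_q\rtimes C_{p^a}$, where $p$ and $q$ are distinct primes.
\item The group $\pi_0^GL_G$ is finitely generated.
\item The group $\pi_{-1}^GL_G$ is zero.
\item Localization with respect to $KU_G$ is smashing.
\end{enumerate}
\end{cor}
\begin{pf}
A non-trivial automorphism of order prime to $q$ of a cyclic $q$-group is non-trivial on its subgroup of order $q$. So Condition~1 means that $d_p=0$ for all $p$. By Theorem~\ref{main}, it is equivalent to Conditions~2 and~3.

Condition~4 means that $L_G\otimes X=0$ for every $KU_G$-acyclic $X$. Theorem~\ref{main} and Lemma~\ref{marks}, applied to a subgroup $H$, show that the ring spectrum $\Phi^HL_G\otimes\Q$ is non-zero if and only if $H$ lies in some $\cM_p$. Let $\widetilde{E}$ be the $G$-spectrum whose geometric fixed points are zero at cyclic subgroups and $S^0$ at the others, obtained from the classifying space of the family of cyclic subgroups. It is $KU_G$-acyclic. If $d_p\neq0$ for some $p$, then $L_G\otimes\widetilde{E}\neq0$, so Condition~4 fails.

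Conversely, assume Condition~1. The fixed point spectra of $L_G$ are $KU$-local, by Propositions~\ref{weyl} and~\ref{fracture}. Since non-equivariant $KU$-localization is smashing (\cite{bousfield}), each $\Phi^HL_G$ is $KU$-local too. If $H$ is not cyclic, then $\Phi^HL_G$ is a rationally trivial $E_\infty$-ring. Such a ring is $K(1)$-acyclic at every prime (\cite{mnn}), so $\Phi^HL_G=0$.

Now let $H$ be cyclic, and let $p$ divide $|H|$. Write $H=C\times D$, where $D$ is the Sylow $p$-subgroup, and let $D'$ have index $p$ in $D$. If $Y$ is a $p$-local $H$-spectrum, then $\Phi^HY$ is the cofibre of the transfer $(e_CY^{CD'})_{hD/D'}\to e_CY^H$. For $Y=L_{H,p}$, this cofibre is the Tate construction $(J^{BD'})^{tD/D'}$, by Proposition~\ref{weyl}, and it is $K(1)$-acyclic. As $L_H/p\simeq L_{H,p}/p$, the spectrum $\Phi^HL_G$ is $K(1)$-acyclic at each prime dividing $|H|$. If $X$ is $KU_G$-acyclic, then $\Phi^HX$ is rationally trivial, and $K(1)$-acyclic at the other primes. So $\Phi^HL_G\otimes\Phi^HX$ is both $KU$-local and $KU$-acyclic, hence zero. Thus $L_G\otimes X=0$.
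\end{pf}

\begin{thebibliography}{99}
\bibitem{as} M.~F. Atiyah and G.~B. Segal. Equivariant $K$-theory and completion. {\em J. Differential Geometry}, 3:1--18, 1969.
\bibitem{balderrama} W.~Balderrama. The $C_2$-equivariant $K(1)$-local sphere. arXiv:2103.13895.
\bibitem{barker} L.~Barker. Tornehave morphisms III: the reduced Tornehave morphism and the Burnside unit functor. {\em J. Algebra}, 446:19--33, 2016.
\bibitem{bgs} P.~J. Bonventre, B.~J. Guillou and N.~J. Stapleton. On the $KU_G$-local equivariant sphere. arXiv:2204.03797.
\bibitem{units} S.~Bouc. The functor of units of Burnside rings for $p$-groups. {\em Comment. Math. Helv.}, 82:583--615, 2007.
\bibitem{book} S.~Bouc. {\em Biset functors for finite groups}. Lecture Notes in Mathematics 1990, Springer, 2010.
\bibitem{roquettecat} S.~Bouc. The Roquette category of finite $p$-groups. {\em J. Eur. Math. Soc.}, 17, 2015.
\bibitem{bousfield} A.~K. Bousfield. The localization of spectra with respect to homology. {\em Topology}, 18:257--281, 1979.
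\bibitem{cfgms} T.~N. Carawan, R.~Field, B.~J. Guillou, D.~Mehrle and N.~J. Stapleton. The homotopy of the $KU_G$-local equivariant sphere spectrum. {\em J. Homotopy Relat. Struct.}, 18, 2023.
\bibitem{cy} S.~Carmeli and A.~Yuan. Higher semiadditive Grothendieck--Witt theory. {\em Comm. Amer. Math. Soc.}, 3:65--111, 2023.
\bibitem{tomdieck} T.~tom Dieck. {\em Transformation groups and representation theory}. Lecture Notes in Mathematics 766, Springer, 1979.
\bibitem{dress} A.~Dress. A characterisation of solvable groups. {\em Math. Z.}, 110:213--217, 1969.
\bibitem{fhm} Z.~Fiedorowicz, H.~Hauschild and J.~P. May. Equivariant algebraic $K$-theory. In Lecture Notes in Mathematics 967, pages 23--80. Springer, 1982.
\bibitem{hl} M.~Hopkins and J.~Lurie. Ambidexterity in $K(n)$-local stable homotopy theory. Preprint, 2013.
\bibitem{hs} M.~Hovey and H.~Sadofsky. Tate cohomology lowers chromatic Bousfield classes. {\em Proc. Amer. Math. Soc.}, 124:3579--3585, 1996.
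\bibitem{kuhn} N.~J. Kuhn. The mod $p$ $K$-theory of classifying spaces of finite groups. {\em J. Pure Appl. Algebra}, 44:269--271, 1987.
\bibitem{li} Y.~Li. On the equivariant $KU_G$-local sphere for finite abelian groups. arXiv:2605.30285, 2026.
\bibitem{mnn} A.~Mathew, N.~Naumann and J.~Noel. On a nilpotence conjecture of J.~P. May. {\em J. Topol.}, 8:917--932, 2015.
\bibitem{szymik} M.~Szymik. The chromatic filtration of the Burnside category. {\em Math. Proc. Cambridge Philos. Soc.}, 154:287--302, 2013.
\end{thebibliography}

\end{document}
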